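\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The De Rham-Wu theorem on compact manifolds]
{The De Rham-Wu theorem on compact semi-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C50, Secondary 53C12, 53C29}
\keywords{Decomposition theorems, compact semi-Riemannian manifold, direct product
structure, doubly warped structure, Killing field.}

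\begin{abstract}
We ask whether compactness can replace geodesic completeness in the De Rham-Wu theorem. We prove
that it can for simply connected real analytic manifolds of any signature. As a consequence, such
a manifold has a unique decomposition into indecomposable factors, and its analytic doubly warped
structures are global products. We also show that the statement fails for universal coverings:
there is a compact analytic semi-Riemannian manifold which is locally a direct product, with the
Minkowski plane as a factor, and whose universal covering is not a direct product in any way.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{direct product structure} on a semi-Riemannian manifold $(M,g)$ is a pair
$(\F_1,\F_2)$ of complementary, orthogonal and totally geodesic foliations of positive dimension.
It amounts to a proper nondegenerate subspace invariant under the holonomy group, and it makes $M$
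locally a direct product. We say that the structure \textit{splits} if the universal covering
$\widetilde M$ is isometric to a direct product whose canonical foliations are the lifts of $\F_1$
and $\F_2$.

By the theorem of De Rham and Wu, the structure splits when $M$ is geodesically complete,
\cite{DeRham,Wu}. Koike, and Ponge and Reckziegel, extended this to umbilic foliations and required
only that the leaves of one foliation be complete, \cite{Koike,Ponge}. Starting from these results,
Guti\'errez and Olea studied the quotients of doubly warped products, gave criteria for their global
decomposition and considered its uniqueness, \cite{GutOle}.

All this theory rests on a completeness hypothesis. A compact Riemannian manifold satisfies it, but
a compact manifold with an indefinite metric need not, as the Clifton-Pohl torus shows,
\cite{ONeill}. This leaves a basic question: \textit{does every direct product structure on a
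compact semi-Riemannian manifold split?} The answer is affirmative if one foliation is definite,
since its leaves are then complete, and this covers the Lorentzian case. Other decomposition
theorems for compact manifolds also deal with a definite factor, such as those of Zeghib for
analytic Lorentzian metrics \cite{Zeghib}, Kourganoff for similarity structures \cite{Kourganoff}
and Jiang for analytic conformal products \cite{Jiang}. When both foliations are indefinite, we know
of no earlier answer, apart from the cases where completeness is established first.

In this paper we prove two results. The first one, Theorem \ref{positive}, is the De Rham-Wu theorem
with compactness in place of completeness: \textit{a compact, simply connected and real analytic
semi-Riemannian manifold with a direct product structure is the direct product of two leaves.} More
generally, the structure splits on a compact analytic manifold whenever its local Killing fields
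have finite monodromy. We deduce a decomposition theorem for doubly warped structures, and the
existence and uniqueness of the decomposition into indecomposable factors, with no completeness or
nondegeneracy hypothesis.

The second one, Theorem \ref{negative}, answers the question in the negative: \textit{there is a
compact real analytic semi-Riemannian manifold with a direct product structure whose universal
covering is not isometric to any direct product.} Its fundamental group is polycyclic and the leaves
of one foliation are flat Lorentzian surfaces. It follows that definiteness is the only condition on
the signature of one foliation which guarantees the splitting on compact manifolds.

After the preliminaries of section 2, we show in section 3 that the leaves of one foliation lie in a
stable family of compact submanifolds. Here we adapt Gromov's arguments on the orbits of analytic
isometry groups, \cite{Gromov,DAmbra}. The global decomposition is obtained in section 4. The example
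is built in sections 5 and 6. It uses the gluing over a doubled origin familiar from Danielewski
surfaces \cite{Fieseler}, metrics similar to the Riemann extensions of Patterson and Walker
\cite{Patterson}, and a cubic unit as in the construction of Inoue surfaces \cite{Inoue}. We do not
know whether analyticity is necessary in the first result, and the dimension of the example, which
is $79$, is not claimed to be minimal.

\section{Preliminaries}

Manifolds are supposed to be connected. Given a direct product structure on $M$, we write $F_i(z)$
for the leaf of $\F_i$ through $z$, $\F_i(z)$ for its tangent space and $P_i$ for the orthogonal
projection onto it. Both distributions are parallel, so they are analytic if $g$ is. Every point has
a neighborhood isometric to a direct product $B_1\times B_2$, which we call a \textit{box}. Its
slices are the \textit{plaques}. If $X$ is tangent to $\F_1$, the curvature operators $R(X,\cdot)$
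vanish on $\F_2$.

A curve is \textit{horizontal} if it is tangent to $\F_1$ and \textit{vertical} if it is tangent to
$\F_2$. A \textit{rectangle} is a map $H:[0,1]^2\to M$ such that the curves $H(\cdot,t)$ are
horizontal and the curves $H(s,\cdot)$ are vertical. We use the following classical result.

\begin{proposition}[\cite{Kashiwabara,Blumenthal}]\label{rect}
Let $M$ be a manifold with two complementary foliations. Suppose that for every horizontal curve
$\alpha$ and every vertical curve $\beta$ with $\alpha(0)=\beta(0)$ there is a rectangle $H$ with
$H(\cdot,0)=\alpha$ and $H(0,\cdot)=\beta$. Then $\widetilde M$ is diffeomorphic to the product of
the universal coverings of two leaves, and the lifted foliations correspond to the canonical ones.
\end{proposition}

It is enough to check this for smooth curves, since rectangles can be glued along their sides. For a
direct product structure the diffeomorphism is an isometry onto a direct product, because the metric
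is a product in each box.

Given a smooth curve $\delta:[0,1]\to M$, let $v_\delta(t)\in\F_2(\delta(0))$ be the parallel
translation of $P_2\delta'(t)$ back to $\delta(0)$ along $\delta$.

\begin{lemma}\label{sliding}
Let $H:[0,1]^2\to M$ be a smooth map such that all the curves $H(\cdot,t)$ are horizontal. Then
$v_{H(s,\cdot)}$ is the parallel translation of $v_{H(0,\cdot)}$ along $H(\cdot,0)$.
\end{lemma}
\begin{proof}
The bundle $H^*\F_2$ is flat, since $R(\partial_sH,\partial_tH)$ vanishes on $\F_2$. Thus it has a
parallel frame. Moreover,
$\frac{D}{ds}P_2\partial_tH=P_2\frac{D}{dt}\partial_sH=0$, so the components of $P_2\partial_tH$ in
this frame do not depend on $s$.
\end{proof}

Given $z\in M$ and a smooth map $v:[0,1]\to\F_2(z)$, the condition $v_\beta=v$ for a vertical curve
$\beta$ starting at $z$ is an ordinary differential equation on the frame bundle of $\F_2$.

\begin{definition}
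The pair $(z,v)$ is \textit{developable} if the solution $\beta$ is defined on the whole interval
$[0,1]$.
\end{definition}

\begin{lemma}\label{criterion}
If parallel translation along horizontal curves takes developable pairs to developable pairs, then
the structure splits.
\end{lemma}
\begin{proof}
Take $\alpha$ and $\beta$ as in Proposition \ref{rect}. Let $v_s$ be the parallel translation of
$v_\beta$ along $\alpha$ and let $\beta_s$ be the solution for $(\alpha(s),v_s)$. Covering
$\beta_{s_0}$ by finitely many boxes, we can slide it along $\alpha$ for $s$ near $s_0$ and obtain a
rectangle. By Lemma \ref{sliding}, its vertical curves are the $\beta_s$. Hence $H(s,t)=\beta_s(t)$
is a rectangle.
\end{proof}

\begin{remark}\label{definite}
If $M$ is compact and $\F_2$ is definite, every pair is developable, since the solution has bounded
speed. We recover the known fact that the structure splits in this case.
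\end{remark}

\section{Killing fields and compact saturated submanifolds}

In this section $M$ is a compact analytic manifold with a direct product structure, and we suppose
that
\begin{equation}\label{ext}
\text{every germ of Killing field extends to a Killing field on } M.
\end{equation}

Let $\mathfrak g_i$ be the Lie algebra of the Killing fields tangent to $\F_i$. If
$\xi\in\mathfrak g_1$, $X\in\F_1$ and $V\in\F_2$, then
$g(\nabla_V\xi,X)=-g(\nabla_X\xi,V)=0$, so $\nabla_V\xi=0$. Thus, in a box, the elements of
$\mathfrak g_i$ are lifts of Killing fields of $B_i$. Conversely, by (\ref{ext}) and analyticity,
every germ of Killing field of $B_i$ comes from $\mathfrak g_i$. In particular
$[\mathfrak g_1,\mathfrak g_2]=0$.

Call $\mathfrak z_i$ the center of $\mathfrak g_i$. Since $M$ is compact,
$\mathfrak z_1\oplus\mathfrak z_2$ generates a connected abelian Lie group $Z$ of isometries, which
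preserves both foliations. We write $Z=T\times\R^k$, with $T$ a torus, and we call $Z_1$ the subgroup
generated by $\mathfrak z_1$.

We need some facts about globally subanalytic sets, which we call \textit{definable}; see
\cite{Dries}. They are closed under finite unions, intersections, complements and projections. They
include the sets given by equations which are polynomial in some variables and analytic on a closed
cube in the others. A definable set has finitely many connected components, each one definable, and
their number is bounded in a definable family. A nonempty definable set is an embedded submanifold
near some of its points. Therefore, it is an embedded submanifold if it is \textit{homogeneous}, that
is, if germs of ambient diffeomorphisms preserving it act transitively on it.

Fix a finite covering of $M$ by boxes, each one an open cube in analytic product coordinates defined
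on a neighborhood of its closure. A subset of $M$, or of a frame bundle, is called definable if it is
so over each of these boxes. Fix also a basis of $\mathfrak g_i$. Given an orthonormal frame $e$ of
$\F_i$, let $\kappa_i^m(e)$ be the list of the components in $e$ of the tensors $\nabla^jR$,
$j\le m$, and of $\xi$ and $\nabla\xi$ for $\xi$ in the basis, all of them restricted to $\F_i$. This
map is invariant under $Z$. Over a box it factors through the orthonormal frame bundle $O(B_i)$. The
next lemma is a version of Gromov's Frobenius theorem, \cite{Gromov}.

\begin{lemma}\label{levels}
There are integers $m$ and $n_0$ such that, for each box of the covering, every level set of
$\kappa_i=\kappa_i^m$ in $O(B_i)$ has at most $n_0$ connected components. These components are
definable, and they are orbits of the local action of $\mathfrak z_i$ on $O(B_i)$.
\end{lemma}
\begin{proof}
The equations $\kappa_i^j(e)=\kappa_i^j(e')$ are polynomial in the entries of the frames, with
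coefficients analytic on a closed cube. The ring of such functions is noetherian, by Frisch's theorem
\cite{Frisch} and Hilbert's basis theorem. So there is $m$ such that the equation for $j=m$ implies
it for every $j$. The level sets form a definable family, which gives $n_0$.

Let $\Lambda$ be a level set and $e,e'\in\Lambda$. By analyticity, the map which identifies the normal
coordinates given by $e$ and $e'$ is a local isometry of $B_i$,
\cite[Ch.~VI, Theorem 7.2]{KobNom}. It preserves each field of $\mathfrak g_i$, because a Killing
field is determined by its $1$-jet at a point. Hence it preserves $\kappa_i$. This shows that
$\Lambda$ is homogeneous, so it is an embedded submanifold.

In the same way, a smooth curve $e(t)$ in $\Lambda$ gives a smooth family of local isometries
preserving each field of $\mathfrak g_i$ and taking $e(0)$ to $e(t)$. Its derivative at $t=0$ is a
local Killing field commuting with $\mathfrak g_i$, that is, an element of $\mathfrak z_i$.
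Conversely, the flows of $\mathfrak z_i$ preserve $\Lambda$. Thus the tangent spaces of $\Lambda$ are
spanned by $\mathfrak z_i$.
\end{proof}

The following argument is due to Gromov, \cite{Gromov}. We include it because we apply it to the
group $Z$.

\begin{lemma}\label{torus}
For all $z\in M$ we have $Zz=Tz$.
\end{lemma}
\begin{proof}
Let $e=(e_1,e_2)$ be a pair of orthonormal frames of $\F_1(z)$ and $\F_2(z)$. The group $Z$ acts
freely on the bundle of such pairs. By Lemma \ref{levels}, over each box the orbit $Ze$ is a finite
union of products of components of level sets. So $Ze$ and its projection $Zz$ are definable. Being
homogeneous, they are embedded submanifolds, and the orbit maps $Z\to Ze$ and $Z/Z_z\to Zz$ are
homeomorphisms. The stabilizer $Z_z$ is then homeomorphic to the definable set of the elements of
$Ze$ over $z$, so it has finitely many components.

The group $Z$ preserves the finite volume of $M$. By the Poincar\'e recurrence theorem, almost every
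$z$ is recurrent for each of the $k$ coordinate one-parameter subgroups of $\R^k$. For such a point,
the images of these subgroups in $Z/Z_z$ are recurrent, hence relatively compact. Thus $Z/Z_z$ is
compact, and so is $Z/Z_z^0$, where $Z_z^0$ is the identity component. Therefore $Z_z^0$ projects
onto $\R^k$ and $Zz=Tz$.

Since these points are dense, every continuous $T$-invariant function on $M$ is $Z$-invariant. Such
functions separate the orbits of $T$, and the result follows.
\end{proof}

Define $S(z)=Z_1\cdot F_2(z)$. These sets form a partition of $M$. Each one is connected, invariant
under $Z$ and a union of leaves of $\F_2$.

\begin{proposition}\label{stable}
Take $z\in M$.
\begin{enumerate}
\item $S(z)$ is a compact embedded submanifold, whose tangent space at a point $w$ is
$\mathfrak z_1(w)\oplus\F_2(w)$.
\item If $\mathcal U$ is a neighborhood of $S(z)$, then $S(z')\subset\mathcal U$ for all $z'$ close
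enough to $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an orthonormal frame $e$ of $\F_1(z)$. The map $\kappa_1$ is invariant under $Z$ and under
parallel translation along vertical curves, so it takes the value $\kappa_1(e)$ over every point of
$S(z)$. By Lemma \ref{levels}, the intersection of $S(z)$ with a box is the union of at most $n_0$
\textit{pieces} $C\times B_2$, where $C$ is a definable orbit of the local action of $\mathfrak z_1$
on $B_1$. Moreover, $S(z)$ is homogeneous, by means of $Z_1$ and the flows of vertical vector fields.
Hence it is an embedded submanifold with the stated tangent spaces, and the pieces are open in it.
Their total number is bounded by a constant $n_1$ independent of $z$.

Take a $T$-invariant Riemannian metric on $M$, and let $F_2(z,r)$ be the closed ball of radius $r$
about $z$ in the leaf $F_2(z)$. It is compact. There is a constant $d$ such that any two points of a
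vertical plaque of our boxes are joined by a vertical curve of length at most $d$. So, if $w$ and $w'$
lie in the same piece, then $w'\in Z_1\cdot F_2(w,d)$, and Lemma \ref{torus} gives
$w'\in T\cdot F_2(w,d)$. Since $S(z)$ is connected, any of its points is joined to $z$ by a chain of
at most $n_1$ pieces. As $T$ preserves $\F_2$ and the lengths of curves, we get
\begin{equation}\label{ball}
S(z)=T\cdot F_2(z,n_1d)\qquad\text{for all }z\in M.
\end{equation}
In particular $S(z)$ is compact.

Suppose now that $z_j\to z$, $w_j\in S(z_j)$ and $w_j\to w$. A sequence of vertical curves of length
at most $n_1d$ has, after reparametrization, a subsequence which converges uniformly to a curve in a
leaf of $\F_2$. Using (\ref{ball}) and the compactness of $T$, we obtain $w\in S(z)$. This proves the
second statement.
\end{proof}

\section{Global decomposition}

On a simply connected analytic manifold every germ of Killing field extends globally,
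\cite{Nomizu,Amores}. We say that the local Killing fields of an analytic manifold $M$ have
\textit{finite monodromy} if $\pi_1(M)$ acts through a finite group on the Lie algebra of Killing
fields of $\widetilde M$.

\begin{theorem}\label{positive}
Let $M$ be a compact real analytic semi-Riemannian manifold whose local Killing fields have finite
monodromy. Then every direct product structure on $M$ splits. In particular, if $M$ is compact, real
analytic and simply connected, it is isometric to the direct product $F_1\times F_2$ of two leaves.
\end{theorem}
\begin{proof}
Passing to a finite covering, we can suppose that (\ref{ext}) holds. We check the hypothesis of Lemma
\ref{criterion}. Let $\alpha:[0,1]\to M$ be a horizontal curve, $(\alpha(0),v_0)$ a developable pair
and $v_s$ the parallel translation of $v_0$ along $\alpha$. The set of those $s$ for which
$(\alpha(s),v_s)$ is developable is open. It is enough to show that, if it contains $[0,s_0)$, then it
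contains $s_0$.

Call $z_0=\alpha(s_0)$ and $S=S(z_0)$. Since $\F_2$ is tangent to $S$, there is a subbundle $\nu$ of
$\F_1|_S$ complementary to $TS$. The exponential map of $g$ takes a small disk bundle in $\nu$
diffeomorphically onto a neighborhood $\mathcal U$ of $S$. The leaves being totally geodesic, each
$w\in\mathcal U$ is joined to a point $r(w)\in S$ by a horizontal geodesic which depends smoothly on
$w$.

Take $s<s_0$ close to $s_0$, and let $\beta_s$ be the vertical curve starting at $\alpha(s)$ with
$v_{\beta_s}=v_s$. It lies in $S(\alpha(s))$, which is contained in $\mathcal U$ by Proposition
\ref{stable}. Put $\delta=r\circ\beta_s$. Along $S$, the evaluation of $\mathfrak z_1$ maps onto the
bundle $TS\cap\F_1$. Therefore, there is a smooth curve $\xi_t$ in $\mathfrak z_1$ with
\[
\xi_t(\delta(t))=P_1\delta'(t).
\]
Fix a horizontal plaque $B_1$ through $z_0$. For $s$ close enough to $s_0$, both
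$\alpha([s,s_0])$ and the geodesic from $\alpha(s)$ to $\delta(0)$ lie in $B_1$. The submanifold
$S\cap B_1$ has tangent space $\mathfrak z_1(z_0)$ at $z_0$, so we also have
$z_0=\exp(\eta_0)\delta(0)$ for some $\eta_0\in\mathfrak z_1$, so small that the curve
$u\mapsto\exp(u\eta_0)\delta(0)$, $0\le u\le1$, lies in $B_1$. Define
\[
\eta_t=\eta_0-\int_0^t\xi_u\,du,\qquad \beta(t)=\exp(\eta_t)\,\delta(t),\qquad 0\le t\le 1.
\]
Since $Z$ is abelian, $\beta'(t)=\exp(\eta_t)_*\bigl(\delta'(t)-\xi_t(\delta(t))\bigr)$. Hence $\beta$
is a vertical curve starting at $z_0$.

Now apply Lemma \ref{sliding} twice: to the family of horizontal geodesics from $\beta_s(t)$ to
$\delta(t)$, and to the map $(u,t)\mapsto\exp(u\eta_t)\delta(t)$. We find that $v_\beta$ is the
parallel translation of $v_s$ along a curve in $B_1$ from $\alpha(s)$ to $z_0$. Inside $B_1$ the
parallel translation of $\F_2$ does not depend on the curve. Thus $v_\beta=v_{s_0}$, and
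$(z_0,v_{s_0})$ is developable.
\end{proof}

Recall from \cite{GutOle} that a \textit{doubly warped structure} is a pair of complementary,
orthogonal and umbilic foliations whose mean curvature forms $\omega_1$, $\omega_2$ are closed.

\begin{corollary}
A compact, simply connected and analytic semi-Riemannian manifold with an analytic doubly warped
structure is isometric to a doubly warped product of two leaves.
\end{corollary}
\begin{proof}
Write $\omega_i=-d\ln\lambda_i$. The function $\lambda_i$ is analytic and constant along $\F_i$.
Locally $M$ is a doubly warped product with warping functions $\lambda_1$ and $\lambda_2$,
\cite[Remark 2.5]{GutOle}. So the foliations form a direct product structure for the analytic metric
$\lambda_1^{-2}g|_{\F_1}+\lambda_2^{-2}g|_{\F_2}$, and Theorem \ref{positive} applies.
\end{proof}

For complete manifolds, the decomposition into indecomposable factors is not always unique, see
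\cite{Wu2,GutOle,Chen}. In our situation the difficulty disappears.

\begin{corollary}
A compact, simply connected and analytic semi-Riemannian manifold is a direct product
$M_1\times\cdots\times M_l$ of manifolds which have no direct product structure. The corresponding
foliations are unique up to order.
\end{corollary}
\begin{proof}
Existence follows from Theorem \ref{positive} by induction. For uniqueness we follow \cite{Wu2}. A
parallel one-form is exact, so it vanishes at some point and therefore everywhere. Thus the holonomy
group $G=G_1\times\cdots\times G_l$ fixes no nonzero vector of $T_zM=V_1\oplus\cdots\oplus V_l$. Let
$V$ be a nondegenerate invariant subspace. The vectors $av-v$, with $a\in G$ and $v\in V$, span $V$,
since a vector of $V$ orthogonal to all of them is fixed. If $a=(a_1,\ldots,a_l)$, then
$av-v=\sum(a_jv-v)$ and $a_jv-v\in V\cap V_j$. Hence $V=\bigoplus(V\cap V_j)$. Each summand is
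nondegenerate and invariant, so it is $0$ or $V_j$. Applying this to the factors of a second
decomposition we get the result.
\end{proof}

\section{Manifolds with a doubled origin}

We begin the construction of the example with a three-dimensional manifold which carries no metric.
From now on $\zeta\in\C$ and $q=|\zeta|^2$. Let $Q$ be obtained from two copies of $\C\times\R$, with
coordinates $(\zeta,r_+)$ and $(\zeta,r_-)$, by the gluing
\[
r_-=r_++\frac1q\qquad(\zeta\ne0).
\]
The group $\C^*$ acts on $Q$ by $c\cdot(\zeta,r_\pm)=(c\zeta,|c|^{-2}r_\pm)$. The functions
\[
z=1+qr_+=qr_-,\qquad w=-r_+(1+qr_+)=r_-(1-qr_-)
\]
are globally defined. Call $Q^+=\{w>0\}$. Observe that
\begin{equation}\label{slices}
\begin{aligned}
&\text{for }\zeta\neq0,\ Q^+\text{ is given by }-1/q<r_+<0;\\
&\text{for }\zeta=0,\ Q^+\text{ consists of the half-lines }r_+<0\text{ and }r_->0.
\end{aligned}
\end{equation}

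\begin{lemma}\label{base}
The set $Q^+$ is diffeomorphic to $\mathbb S^2\times\R$. If $|c|\ne1$, the group generated by $c$ acts
on it freely, properly discontinuously and with compact quotient.
\end{lemma}
\begin{proof}
The map $(\zeta,z,w)$ is a diffeomorphism from $Q$ onto the smooth hypersurface
$|\zeta|^2w=z(1-z)$ of $\C\times\R^2$. Its inverse is given by $r_+=-w/z$ if $z\ne0$, and by
$r_-=w/(1-z)$ if $z\ne1$. Putting $\zeta'=\sqrt w\,\zeta$, we identify $Q^+$ with the product of the
sphere $|\zeta'|^2=z(1-z)$ and the half-line $w>0$. The element $c$ rotates the sphere and multiplies
$w$ by $|c|^{-2}$.
\end{proof}

So the translations of $r_\pm$ do not preserve $Q^+$, although $Q^+$ has a compact quotient. Our aim
is to realize them as isometries of a bundle over $Q$. To do so we enlarge the gluing until the
tangent bundle can be trivialized in an equivariant way.

Identify $\C$ with the space $\R^2$ of columns, so that $c\in\C^*$ is a $2\times2$ real matrix with
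$c^T=|c|^2c^{-1}$. We use the following representations of $\C^*$.
\begin{itemize}
\item $E_j=\R^2$, for $j=0,1,2,3$, with $c\cdot v=|c|^{-2j}cv$.
\item $K$ is the space of pairs $k=(\sigma,s)$, where $\sigma$ is a symmetric $2\times2$ matrix and
$s\in\R$, with $c\cdot(\sigma,s)=(|c|^{-2}c\sigma c^{-1},|c|^{-4}s)$.
\item $A=E_3\oplus K$, whose elements are written $a=(y,k)=(y,\sigma,s)$.
\item $V=E_1\oplus E_2$, \ $E=E_0\oplus V\oplus E_3$ \ and \ $W=E\oplus K$.
\end{itemize}
The dimensions of $A$, $V$ and $W$ are $6$, $4$ and $12$. The gluing will be given by the equivariant
map $h=(h_1,h_2):E_0\setminus\{0\}\to E_3\oplus K$,
\[
h_1(\zeta)=\frac{\zeta}{q^3},\qquad
h_2(\zeta)=\Bigl(\frac{\zeta\zeta^T}{q^2},\frac1{q^2}\Bigr).
\]
Define
\[
\phi(\sigma)=(\tr\sigma)I-6\sigma,\qquad \psi(\sigma)=(\tr\sigma)I-\tfrac65\sigma,
\]
and call $\phi_\zeta$, $\psi_\zeta$ their values at $\sigma=\zeta\zeta^T/q^2$. If
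$\Pi=\zeta\zeta^T/q$, then $\Pi^2=\Pi$, $\phi_\zeta=(I-6\Pi)/q$ and $\psi_\zeta=(I-\frac65\Pi)/q$. It
follows that
\begin{equation}\label{ident}
\begin{gathered}
\phi_\zeta\psi_\zeta=\psi_\zeta\phi_\zeta=q^{-2}I,\qquad
dh_1=q^{-3}(I-6\Pi)=\phi_\zeta\psi_\zeta\phi_\zeta,\\
\phi_\zeta^{-1}=qI-\tfrac65\zeta\zeta^T,\qquad \psi_\zeta^{-1}=qI-6\zeta\zeta^T.
\end{gathered}
\end{equation}
In particular, the last two matrices are polynomial in $\zeta$. So is the map
$J(\zeta)=dh_2\circ(dh_1)^{-1}:E_3\to K$. Indeed,
$(dh_1)^{-1}y=q^3y-\frac65q^2\langle\zeta,y\rangle\zeta$, and therefore
\begin{equation}\label{J}
J(\zeta)y=\Bigl(q\,(y\zeta^T+\zeta y^T)-\tfrac85\langle\zeta,y\rangle\zeta\zeta^T,\
\tfrac45\langle\zeta,y\rangle\Bigr).
\end{equation}

For $a=(y,\sigma,s)\in A$, consider the following block matrices, acting on $V$ and $E$ respectively:
\[
\rho_1(a)=\begin{pmatrix}I&0\\ \psi(\sigma)&I\end{pmatrix},\qquad
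\rho_2(a)=\begin{pmatrix}
I&0&0&0\\ \phi(\sigma)&I&0&0\\ sI&0&I&0\\ s\phi(\sigma)&sI&\phi(\sigma)&I
\end{pmatrix}.
\]
Both are unipotent representations of the additive group $A$, as is seen by multiplying them. They
satisfy $\rho_i(c\cdot a)=c\,\rho_i(a)\,c^{-1}$, where $c$ acts on $V$ or $E$ as above. For
$\zeta\ne0$ we put
\[
G_1(\zeta)=\begin{pmatrix}
I&0&0&0\\ 0&I&0&0\\ 0&\psi_\zeta&I&0\\ \phi_\zeta\psi_\zeta\phi_\zeta&0&0&I
\end{pmatrix},\qquad G_2(\zeta)=\rho_2(h(\zeta)).
\]

\begin{lemma}\label{gauge}
There are polynomial maps $C_\pm:E_0\to GL(E)$ such that
$C_\pm(c\zeta)=c\,C_\pm(\zeta)\,c^{-1}$ for all $c\in\C^*$, and $C_-G_1=G_2C_+$ for $\zeta\ne0$.
\end{lemma}
\begin{proof}
Put $\Delta_0=I$, $\Delta_1=\phi_\zeta$, $\Delta_2=\psi_\zeta\phi_\zeta$ and
$\Delta_3=\phi_\zeta\psi_\zeta\phi_\zeta$. Given a real matrix $m=(m_{ij})_{0\le i,j\le3}$, let
$m(\zeta)$ be the endomorphism of $E$ with blocks $m_{ij}\Delta_i\Delta_j^{-1}$. The correspondence
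$m\mapsto m(\zeta)$ preserves products. Since
$\Delta_i(c\zeta)=|c|^{-2i}c\Delta_i(\zeta)c^{-1}$, the map $\zeta\mapsto m(\zeta)$ is equivariant. If
$m$ is upper triangular, this map is polynomial by (\ref{ident}). If $m$ is also invertible, then
$m(\zeta)$ is invertible at every $\zeta$, including $\zeta=0$.

By (\ref{ident}), we have $G_1=m_1(\zeta)$ and $G_2=m_2(\zeta)$, where
\[
m_1=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&1&1&0\\1&0&0&1\end{pmatrix},\qquad
m_2=\begin{pmatrix}1&0&0&0\\1&1&0&0\\1&0&1&0\\1&1&1&1\end{pmatrix}.
\]
The upper triangular matrices
\[
m_-=\begin{pmatrix}-1&1&-2&2\\0&1&-1&1\\0&0&-1&1\\0&0&0&1\end{pmatrix},\qquad
m_+=\begin{pmatrix}1&-1&-2&2\\0&1&1&-1\\0&0&1&-1\\0&0&0&1\end{pmatrix}
\]
satisfy $m_-m_1=m_2m_+$. We take $C_\pm=m_\pm(\zeta)$.
\end{proof}

Let $X$ be obtained from two copies of $E_0\times A\times V$, with coordinates $(\zeta,a_\pm,v)$, by
the gluing
\[
a_-=a_++h(\zeta)\qquad(\zeta\ne0).
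\]
It is a Hausdorff analytic manifold, because $h(\zeta)\to\infty$ as $\zeta\to0$. The group $\C^*$ acts
on $X$, linearly in each chart. Each pair $(b,v_0)\in A\times V$ acts by
\[
(b,v_0)\cdot(\zeta,a_\pm,v)=(\zeta,\ a_\pm+b,\ \rho_1(b)^{-1}v+v_0).
\]
We extend $\rho_2$ to $W=E\oplus K$ by letting it act trivially on $K$.

\begin{lemma}\label{coframe}
There is an analytic $W$-valued one-form $\omega$ on $X$ which is an isomorphism at every point and
satisfies
\[
(b,v_0)^*\omega=\rho_2(b)^{-1}\omega,\qquad c^*\omega=c\cdot\omega.
\]
\end{lemma}
\begin{proof}
In each chart take the $E$-valued form
$\theta_\pm=\bigl(d\zeta,\ \rho_1(a_\pm)\,dv,\ dy_\pm\bigr)$. It is invariant under every $(b,v_0)$ and
equivariant under $\C^*$. On the intersection of the charts, (\ref{ident}) gives
$\theta_-=G_1\theta_+$. Define
\[
\omega_E=\rho_2(a_\pm)^{-1}C_\pm(\zeta)\,\theta_\pm,\qquad
\omega_K=dk_\pm-J(\zeta)\,dy_\pm .
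\]
These forms are analytic in each chart, by Lemma \ref{gauge} and (\ref{J}). The two expressions for
$\omega_E$ agree, since
\[
\rho_2(a_-)^{-1}C_-\theta_-=\rho_2(a_+)^{-1}G_2^{-1}C_-G_1\theta_+=\rho_2(a_+)^{-1}C_+\theta_+ .
\]
Those for $\omega_K$ agree because $dh_2=J\,dh_1$. The form $\omega=(\omega_E,\omega_K)$ has the
required transformation laws. Finally, a vector in its kernel is annihilated by $d\zeta$, $dv$ and
$dy_\pm$, hence also by $dk_\pm$, so it is zero.
\end{proof}

Take now $Y=X\times W^*$, with the metric
\[
g_Y\bigl((\xi,\pi),(\xi',\pi')\bigr)=\pi(\omega(\xi'))+\pi'(\omega(\xi)),
\qquad \xi,\xi'\in TX,\quad \pi,\pi'\in W^*.
\]
It is analytic and of signature $(12,12)$. Let $U=A\ltimes(V\oplus W^*)$ be the group of the
transformations
\[
(p,\pi)\mapsto\bigl((b,v_0)\cdot p,\ \pi\circ\rho_2(b)+\pi_0\bigr),\qquad (b,v_0,\pi_0)\in
A\times V\times W^*,
\]
and let $\C^*$ act on $W^*$ by the dual representation. Call $\tau:U\to\R$ the homomorphism which
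takes the trace of the $\sigma$-component of $b$, and put $t_\pm=\tr\sigma_\pm$. We summarize what we
have obtained.

\begin{proposition}\label{model}
The group $U\rtimes\C^*$ acts on $(Y,g_Y)$ by isometries, and the following holds.
\begin{enumerate}
\item $U$ is a simply connected nilpotent group of dimension $22$. In each of the two charts of $Y$,
it acts simply transitively on the level sets of $\zeta$.
\item We have $t_-=t_++1/q$. An element $u\in U$ takes $t_\pm$ to $t_\pm+\tau(u)$, and $c\in\C^*$
multiplies $t_\pm$ and $\tau$ by $|c|^{-2}$.
\item In the standard basis, the Lie algebra $\mathfrak u=A\oplus V\oplus W^*$ has rational structure
constants. The matrix of $c\in\C^*$ on $\mathfrak u$ has entries in
$\Q[\operatorname{Re}c,\operatorname{Im}c,|c|^{-2}]$ and eigenvalues of the form $c^i\bar c^j$, with
$i,j\in\Z$.
\item Rearranging the summands gives an isomorphism $\mathfrak u\oplus E_0\cong W\oplus W^*$ of
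representations of $\C^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
The invariance of $g_Y$ follows from Lemma \ref{coframe}. The group $U$ is nilpotent, with rational
structure constants, because $\log\rho_1$ and $\log\rho_2$ are linear maps with rational coefficients
whose values are strictly triangular matrices. The other statements are read off from the
definitions.
\end{proof}

\section{A compact quotient without decomposition}

The group $U$ need not have a lattice invariant under a suitable element of $\C^*$. We obtain one by
adding its Galois conjugate.

The polynomial $f(x)=x^3-57x^2-15x-1$ is irreducible over $\Q$ and has discriminant $-108^2$. It has a
real root $\lambda>1$ and two complex roots $\mu$, $\bar\mu$. They are algebraic units, and
$\lambda|\mu|^2=1$. Moreover,
\[
\operatorname{Re}\mu=\frac{57-\lambda}{2},\qquad \operatorname{Im}\mu=\pm\frac{54}{f'(\lambda)}
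\]
belong to the cubic field $\Bbbk=\Q(\lambda)$.

\begin{lemma}\label{lattice}
There are a simply connected nilpotent Lie group $N'$ of dimension $52$, with a left invariant metric
$g'$ of signature $(26,26)$, and an isometric automorphism $\gamma'$ of $N'$ with the following
property. The automorphism
\[
\gamma(u,d,n)=(\mu u\mu^{-1},\ \lambda^{-1}d,\ \gamma'(n))
\]
of $N=U\times\R\times N'$ preserves a cocompact lattice $\Lambda$.
\end{lemma}
\begin{proof}
Let $D=\R$, with the action $c\cdot d=|c|^2d$. Consider the direct sum of Lie algebras
$\mathfrak m=\mathfrak u\oplus D\oplus E_0$, where $D$ and $E_0$ are abelian. By Proposition
\ref{model}, the element $\mu\in\C^*$ defines an automorphism $\gamma$ of the Lie algebra
$\mathfrak m_\Bbbk$ of the $\Bbbk$-points of $\mathfrak m$. Regard $\mathfrak m_\Bbbk$ as a Lie algebra
over $\Q$. Then
\[
\mathfrak n=\mathfrak m_\Bbbk\otimes_\Q\R=\mathfrak m\oplus\mathfrak m_\C,
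\]
where $\mathfrak m_\C$ is obtained from $\mathfrak m_\Bbbk$ by means of the embedding $\Bbbk\to\C$ which
takes $\lambda$ to $\mu$. Put $\mathfrak n'=E_0\oplus\mathfrak m_\C$, which has real dimension
$2+50$. Thus $\mathfrak n=\mathfrak u\oplus D\oplus\mathfrak n'$ is a sum of $\gamma$-invariant ideals,
and $\gamma$ acts on $D$ by $|\mu|^2=\lambda^{-1}$. Let $N$ and $N'$ be the simply connected groups of
$\mathfrak n$ and $\mathfrak n'$.

The eigenvalues of $\gamma$ on $\mathfrak n$ are Galois conjugates of numbers $\mu^i\bar\mu^j$, so they
are units. Hence $\Z[\gamma,\gamma^{-1}]$ is a finitely generated $\Z$-module, and $\gamma$ preserves an
additive lattice $\Lambda_0$ of $\mathfrak n$ contained in $\mathfrak m_\Bbbk$. By Malcev's theorem,
\cite[Theorem 2.12]{Raghunathan}, the group $\Lambda$ generated by $\exp\Lambda_0$ is a cocompact
lattice of $N$. It is invariant under $\gamma$.

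By the last point of Proposition \ref{model}, as a $\gamma$-module we have
\[
\mathfrak n'\cong(W_\C\oplus W_\C^*)\oplus(E_0\oplus D_\C).
\]
The real part of the duality pairing defines an invariant scalar product of signature $(24,24)$ on the
first summand. On $E_0=\C$ the map $\gamma$ is the multiplication by $\mu$, and on $D_\C=\C$ it is the
multiplication by $\mu^{-1}$, the image of $\lambda^{-1}$. So the real part of the product pairs these
two spaces invariantly, with signature $(2,2)$. The sum of both scalar products defines $g'$.
\end{proof}

Let $\R^2_1$ be the Minkowski plane, with coordinates $(x,x')$ and metric $2\,dx\,dx'$. The group
$N\rtimes\langle\gamma\rangle$ acts on $Y\times N'\times\R^2_1$ by
\begin{align*}
(u,d,n)\cdot(p,n_1,x,x')&=(u\cdot p,\ nn_1,\ x+\tau(u),\ x'+d),\\
\gamma\cdot(p,n_1,x,x')&=(\mu\cdot p,\ \gamma'(n_1),\ \lambda x,\ \lambda^{-1}x').
\end{align*}
This is an action because $\tau(\mu u\mu^{-1})=\lambda\tau(u)$, and it is isometric on each of the three
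factors. The formulas
\[
r_\pm=t_\pm-x,
\]
together with $\zeta$, define a map $\Psi:Y\times N'\times\R^2_1\to Q$. Put $\Omega=\Psi^{-1}(Q^+)$ and
$\Gamma=\Lambda\rtimes\langle\gamma\rangle$.

\begin{lemma}\label{quotient}
The open set $\Omega$ is connected and simply connected. The group $\Gamma$ acts on it freely, properly
discontinuously and with compact quotient.
\end{lemma}
\begin{proof}
The map $\Psi$ is invariant under $N$ and satisfies $\Psi\circ\gamma=\mu\cdot\Psi$. By Proposition
\ref{model}, it is a principal $N$-bundle. Indeed, over each chart of $Q$, the points where $a_\pm$,
$v$, $\pi$ and $x'$ vanish and $n_1$ is the identity form a section. Since $N$ is contractible, the first
statement follows from Lemma \ref{base}.

The lattice $\Lambda$ acts freely and properly discontinuously on $\Omega$, and
$\Omega/\Lambda\to Q^+$ is a bundle with compact fibre $\Lambda\backslash N$. The map $\gamma$ acts on
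this bundle covering the action of $\mu$ on $Q^+$. As $|\mu|\ne1$, Lemma \ref{base} gives the second
statement.
\end{proof}

\begin{theorem}\label{negative}
There is a compact real analytic semi-Riemannian manifold $M$, of dimension $79$ and index $39$, with a
direct product structure $(\F_1,\F_2)$ such that
\begin{enumerate}
\item the leaves of $\F_2$ are flat Lorentzian surfaces and $\pi_1(M)$ is polycyclic;
\item $\widetilde M$ is not isometric to a direct product of two manifolds of positive dimension. In
particular, the structure does not split.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\widetilde M=\R\times\Omega$ with the metric
\[
g=\Bigl(d\vartheta^2+(2+\cos\vartheta)^2(g_Y+g')\Bigr)+2\,dx\,dx',
\]
and let $M=(\R/2\pi\Z)\times(\Omega/\Gamma)$. By Lemma \ref{quotient}, $M$ is compact, $\widetilde M$ is
its universal covering and $\pi_1(M)=\Z\times\Gamma$ is polycyclic. The metric descends to $M$, and so
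does the direct product structure in which $\F_1$ is tangent to $\R\times Y\times N'$ and $\F_2$ is
tangent to $\R^2_1$.

Suppose that $\widetilde M=M_1\times M_2$ is a direct product. The distributions $TM_1$ and $TM_2$ are
parallel, so they are invariant under the curvature operators. Take a point where
$\cos\vartheta\ne0$. By the curvature formulas of a warped product, \cite[Proposition 7.42]{ONeill}, for
$\xi$ tangent to $Y\times N'$ the operator $R(\partial_\vartheta,\xi)$ is a nonzero multiple of
$\partial_\vartheta\wedge\xi$. These operators generate the orthogonal Lie algebra of $\F_1$, which acts
irreducibly on $\F_1$ and trivially on $\F_2$. Therefore one of the two distributions, say $TM_1$,
contains $\F_1$, and $TM_2\subset\F_2$.

The vector fields $\partial_x$ and $\partial_{x'}$ are parallel. Since $TM_2$ is parallel and
nondegenerate, it contains a field $\eta=\partial_x+b\,\partial_{x'}$ with $b$ constant. Being parallel,
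$\eta$ is the lift of a vector field on $M_2$. Hence the interval of definition of its maximal integral
curves is constant along the slices $M_1\times\{m_2\}$, and in particular along the leaves of $\F_1$.

Along an integral curve of $\eta$, the function $\zeta$ is constant and $r_\pm$ decreases at unit speed.
By (\ref{slices}), the interval of definition is a half-line if $\zeta=0$, and it has finite length $1/q$
if $\zeta\ne0$. But a plaque of $\F_1$ through a point with $\zeta=0$ also contains points with
$\zeta\ne0$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $a,b\ge0$ be integers with $a+b>0$. The following statements are equivalent.
\begin{enumerate}
\item Every direct product structure on a compact semi-Riemannian manifold in which $\F_2$ has signature
$(a,b)$ splits.
\item $ab=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $ab=0$, use Remark \ref{definite}. Otherwise, multiply the manifold of Theorem \ref{negative} by a flat
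torus of signature $(a-1,b-1)$ and add the new directions to $\F_2$. The argument above, applied to
$\eta=\partial_x$, shows that this structure does not split.
\end{proof}

\begin{remark}
The leaves of $\F_2$ in $\widetilde M$ are the strips $t_+<x<t_-$ of the Minkowski plane and, over
$\zeta=0$, half-planes. The field $\partial_x$ is an incomplete parallel vector field on the universal
covering of a compact manifold. The deck transformation $\gamma$ multiplies it by $\lambda$, so its
monodromy is infinite. This shows that the hypothesis on the monodromy cannot be removed from Theorem
\ref{positive}.
\end{remark}

\end{document}
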